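\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\smallskip\noindent}

\begin{document}
\title{On the Lebesgue density at the boundary of a typical quadratic Siegel disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Qu, Qiao and Zhang: for a class of rotation numbers of unbounded type, the points whose orbits stay near the Siegel disk of a quadratic polynomial have Lebesgue density one at every boundary point of the disk. The proof rests on one covering lemma, applied first to the Blaschke model and then to the polynomial. It works for a larger class of rotation numbers, which has full measure. We also recover their density theorem for the model with an arbitrary irrational rotation number.
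\end{abstract}
\maketitle

\section{Introduction}
Consider
$$P_\alpha(z)=e^{2\pi i\alpha}z+z^2,$$
where $\alpha=[a_1,a_2,\cdots]\in(0,1)$ is irrational, with convergents $p_n/q_n$. Suppose that $P_\alpha$ has a Siegel disk $\Delta_\alpha$ about $0$. For $r>0$, let $K_r(P_\alpha)$ be the set of points whose whole forward orbit lies at distance less than $r$ from $\Delta_\alpha$. The following result of \cite{Mc} is one of the tools in Buff and Ch\'eritat's construction of Julia sets of positive area \cite{BC}.

\begin{theoremA}[McMullen]
Let $(a_n)$ be bounded and $r>0$. Then $K_r(P_\alpha)$ has Lebesgue density one at each point of $\partial\Delta_\alpha$.
\end{theoremA}

Write $\mathcal E$ for the Petersen--Zakeri class, defined by $\log a_n=\mathcal O(\sqrt n)$. For $C>0$, say that $\alpha\in\mathcal E_0(C)$ if there are $[b_1,b_2,\cdots]\in\mathcal E$ and positive integers $M$ and $s_1<t_1<s_2<t_2<\cdots$, with $t_j-s_j>Cs_j$, such that
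$$a_k\le b_k\ \ (k\le s_1),\qquad a_k\le M\ \ (s_j<k\le t_j),\qquad a_k\le b_{k-t_j}\ \ (t_j<k\le s_{j+1}).$$
The main theorem of \cite{QQZ} extends Theorem A as follows.

\begin{theoremB}[Qu, Qiao and Zhang]
For a large universal constant $C$, the conclusion of Theorem A holds for all $\alpha\in\mathcal E_0(C)$.
\end{theoremB}

Our purpose is to give a simpler proof of Theorem B. The argument leads to a weaker hypothesis. Say that $\alpha\in\mathcal E_1$ if there is $A>0$ such that infinitely many $n$ satisfy
\begin{equation}\label{good}
(\log a_k)^2\le A(1+|k-n|)\quad\text{for all }k\ge1.
\end{equation}
We call these $n$ the \emph{good levels}. Clearly $\mathcal E_1\subset\mathcal E$. Below, $\B(w,t)$ is the open disk with center $w$ and radius $t$.

\begin{theorem}\label{T1}
If $\alpha\in\mathcal E_1$ and $r>0$, then
$$\lim_{t\to0}\ \sup_{w\in\partial\Delta_\alpha}\frac{\area(\B(w,t)\setminus K_r(P_\alpha))}{t^2}=0.$$
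\end{theorem}

\begin{remark}
We check in the Appendix that $\mathcal E_0(C)\subset\mathcal E_1$ for every $C>0$. So Theorem \ref{T1} contains Theorem B, whatever the value of $C$. We also check there that $\mathcal E_1$ has full measure, while each $\mathcal E_0(C)$ has measure zero.
\end{remark}

As in \cite{QQZ}, we work with the Blaschke model. Let $\D$ be the unit disk and
$$f(z)=vz^2\,\frac{z-3}{1-3z},$$
where $v\in\T$ is chosen so that the circle homeomorphism $f|_{\T}$ has rotation number $\alpha$. By \cite{Yo}, a homeomorphism $h$ of $\T$ fixing $1$ conjugates $f|_{\T}$ to the rotation by $2\pi\alpha$. Extend $h$ to a homeomorphism $\hat h$ of $\overline\D$. Put $F_\alpha=f$ outside $\D$, and $F_\alpha(z)=\hat h^{-1}(e^{2\pi i\alpha}\hat h(z))$ in $\D$. Let $K_r(F_\alpha)$ be the set of points whose $F_\alpha$-orbit stays in $\B(0,1+r)$. Our argument also gives the second theorem of \cite{QQZ}.

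\begin{theorem}[Qu, Qiao and Zhang]\label{T2}
Let $\alpha\in(0,1)$ be any irrational number and $r>0$. Then $K_r(F_\alpha)$ has density one at each point of $\T$. Moreover, $\area(\B(1,t)\setminus K_r(F_\alpha))=\mathcal O(t^{2+\delta})$ for some $\delta>0$.
\end{theorem}

The idea is that \emph{an orbit enters $\D$ only once}. We surround $\T$ by nested collars. Suppose that the orbit of $z$ crosses the boundary of the $n$th collar, in either direction. Then next to $z$ there is a ``hole'': a disk of points which enter $\D$ at depth about $n$. Holes of very different depths are disjoint. Vitali's lemma therefore shows that, at every scale, the average number of collars crossed is bounded. Combined with \eqref{good}, this bounds the \emph{mean} dilatation, at each good level, of Petersen and Zakeri's conjugacy from $F_\alpha$ to $P_\alpha$. A bounded mean suffices to carry the holes to the plane of $P_\alpha$, where the same count finishes the proof.

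Several ideas come from earlier work. Pulling back disks from the preimage of the Siegel disk is McMullen's method \cite{Mc}, and pulling back along the circle is standard for this model \cite{Pe,Ya}. From \cite{QQZ} we take the plan of controlling the conjugacy at selected small scales, and of using holes to show that large dilatation is rare there. Summing the areas of disjoint holes is the usual packing argument for porous sets. Lemma \ref{LA} is a form of the Courant--Lebesgue lemma; it reflects the known relation between the mean dilatation of a map and the energy of its inverse \cite{HK}.

The gain over \cite{QQZ} has two sources. Our holes are found at any point of the circle, so no puzzle pieces are needed. And since a mean bound suffices, we need neither exponential area estimates nor the distortion theorems for David maps. We quote two dynamical results, both also used in \cite{QQZ}: the real a priori bounds (Theorem \ref{RB}) and the existence of the conjugacy (Theorem \ref{PZ}). Recent work on related questions \cite{DL,QQ} relies on the pseudo-Siegel bounds of Dudko and Lyubich, which play no role here.

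\section{Orbits crossing a level for the model}
\subsection{Basic notations}
In this section $\alpha$ is any irrational number in $(0,1)$.
\begin{itemize}
\item[(1)] We write $a\preccurlyeq b$ if $a\le Cb$ with $C$ depending only on $\alpha$, and $a\asymp b$ if $a\preccurlyeq b\preccurlyeq a$. The length of an arc $I$ is $|I|$, the Euclidean distance is $d$, and $f^n$ is the $n$th iterate. We put $\Omega=\C\setminus\overline\D$. A computation gives
\begin{equation}\label{formula}
f'(z)=-\frac{6vz(z-1)^2}{(1-3z)^2},\qquad f(1+s)=v\Big(1-\frac{s^3}{2+3s}\Big).
\end{equation}
The critical values of $f$ are $0$, $v$ and $\infty$.

\item[(2)] Let $x_k\in\T$ satisfy $f^k(x_k)=1$, and let $Q_n=\{x_k:0\le k<q_n\}$, with $q_0=1$. The set $Q_n$ cuts $\T$ into closed arcs, the \emph{intervals of level $n$}. For $x\in Q_n$, let $\rho_n(x)$ be the mean length of the two intervals of level $n$ ending at $x$; thus $\rho_0(1)=2\pi$. Extend $\rho_n$ to $\T$, affinely in arc length on each interval, and put $\rho_n(z)=\rho_n(z/|z|)$ for $z\ne0$. Define
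$$u_n(z)=\frac{\big|\log|z|\big|}{\rho_n(z)},\qquad u_n(0)=\infty,\qquad \lambda(z)=\#\{n\ge0:u_n(z)\le1\}.$$
The sets $\{u_n\le1\}$ are the collars, and $\lambda$ is the depth. By Lemma \ref{scale}(a) below, the collars are nested and shrink to $\T$.

\item[(3)] Let $\Omega_0$ be the open set of those $z\in\Omega$ whose $f$-orbit leaves $\Omega$ and has its first point outside $\Omega$ in $\D$. That point is the \emph{landing point} $\zeta(z)$.

\item[(4)] Let $W\subsetneq\C$ be a domain and $0<\eta<1$. A point $z$ \emph{$\eta$-sees} a set $H$ in $W$ if some univalent map $g:\D\to W$ with $g(0)=z$ sends a disk $\B(a,\eta)\subset\D$ into $H$. This notion can be pulled back:
\begin{equation}\label{pull}
\text{if $z,f(z)\in\Omega$ and $f(z)$ $\eta$-sees $H$ in $\Omega$, then $z$ $\eta$-sees $f^{-1}(H)\cap\Omega$ in $\Omega$.}
\end{equation}
Indeed, $g$ lifts under $f$ because $\Omega$ contains no critical value, and the lift misses $\T$ because $f(\T)=\T$.
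\end{itemize}

\subsection{Orbits crossing a level}
For a small constant $\epsilon>0$, define the \emph{band} and the \emph{set of holes} of level $n$ by
$$R_n=\{z:\epsilon<u_n(z)\le1\},\qquad H_n=\{z\in\Omega_0:\zeta(z)\in R_n\}.$$
Note that $f^{-1}(H_n)\cap\Omega\subset H_n$. The aim of this section is the following statement.

\begin{proposition}\label{cross}
There are $\epsilon,\eta\in(0,1)$ and positive integers $n_0,L$ with these properties.
\begin{itemize}
\item[(a)] For every $n$, we have $u_{n+L}>1$ on $R_n$. Hence no point lies in more than $L$ of the sets $R_n$, or in more than $L$ of the sets $H_n$.
\item[(b)] If $n\ge n_0$, every $z\in\Omega\cap R_n$ $\eta$-sees $H_n$ in $\Omega$, by means of a map $g$ with
$$|g'(w)|\asymp d(g(w),\T)\asymp\rho_n(z)\quad\text{for all }w\in\D.$$
\item[(c)] Let $n\ge n_0$ and $z,f(z),\cdots,f^{m-1}(z)\in\Omega$. If $u_n(z)\le1<u_n(f^m(z))$, then one of these $m$ points lies in $R_n$. In this case, and also if $u_n(f^m(z))\le\epsilon<u_n(z)$, the point $z$ $\eta$-sees $H_n$ in $\Omega$.
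\end{itemize}
\end{proposition}

\subsection{The geometry of the levels}
We use the real a priori bounds in the following form; see \cite[Sections 2 and 6]{PZ}, and also \cite[Sections 3 and 4]{dFdM}.

\begin{theorem}[\'Swi\k{a}tek, Herman, Yoccoz]\label{RB}
Let $I$ be an interval of level $n$.
\begin{itemize}
\item[(i)] If $I'$ is an adjacent interval of level $n$, then $|I'|\asymp|I|$.
\item[(ii)] If $I'\subset I$ is an interval of level $n+1$ sharing an endpoint with $I$, then $|I'|\asymp|I|$.
\end{itemize}
\end{theorem}

Part (ii) is the extreme case of Yoccoz's almost parabolic bound, which says that the $i$th of the $k$ intervals of level $n+1$ in $I$ has length $\asymp|I|/\min(i,k+1-i)^2$.

The \emph{combinatorial length} of an arc $I\subset\T$ is $|h(I)|/2\pi$. It is invariant under $f$. Put $\delta_n=|q_n\alpha-p_n|$. We recall three facts about rotations, valid for $n\geq1$:
\begin{itemize}
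\item $2\delta_{n+1}<\delta_{n-1}$;
\item an interval of level $n$ has combinatorial length $\delta_{n-1}$ or $\delta_{n-1}+\delta_n$;
\item for $0<i<q_n$, the combinatorial distance from $f^i(1)$ to $1$ is at least $\delta_{n-1}$.
\end{itemize}
For $\xi\in\T$, let $J_n(\xi)$ be the arc of points within combinatorial distance $2\delta_{n-1}$ of $\xi$. Then $f(J_n(\xi))=J_n(f(\xi))$.

\begin{lemma}\label{scale}\leavevmode
\begin{itemize}
\item[(a)] $\rho_{n+1}\le\rho_n$, and $\rho_{n+m}\preccurlyeq\sigma^m\rho_n$ for some $\sigma<1$ and all $n,m\ge0$.
\item[(b)] $\rho_{n+1}(x)\asymp\rho_n(x)$ for $x\in Q_n$.
\item[(c)] $|J_n(\xi)|\asymp\rho_n(\xi)$ for $\xi\in\T$ and large $n$.
\item[(d)] The $\rho_n$ are uniformly Lipschitz on $\{1/2<|z|<2\}$. There is $0<\kappa<1/4$ such that, for large $n$, $\xi\in\T$ and $|z-\xi|\le\kappa\rho_n(\xi)$,
$$\rho_n(z)\ge\frac{\rho_n(\xi)}2,\qquad \frac{d(z,\T)}{4\rho_n(\xi)}\le u_n(z)<1.$$
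\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{RB}(i), on an interval $I$ of level $n$ we have $\rho_n\asymp|I|$, and the slope of $\rho_n$ is bounded.

(a) The inequality $\rho_{n+1}\le\rho_n$ is clear on $Q_n$. At a point of $Q_{n+1}$ interior to $I$ we have $\rho_{n+1}\le|I|/2\le\rho_n$. Both functions are affine between points of $Q_{n+1}$, so it holds everywhere. Next, $I$ contains at least two intervals of level $n+2$. By Theorem \ref{RB}(i), each is shorter than $I$ by a definite factor.

(b) This follows from Theorem \ref{RB}(ii).

(c) The arc $J_n(\xi)$ contains an interval of level $n$ through $\xi$, and is covered by five consecutive intervals of level $n$.

(d) The Lipschitz bound follows from the bound on the slope. Choose $\kappa$ so that it gives $1/2\le\rho_n(z)/\rho_n(\xi)\le2$. Near $\T$, the quantities $|\log|z||$ and $d(z,\T)$ differ by a factor of at most $2$. The bounds on $u_n$ follow.
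\end{proof}

\begin{lemma}\label{cubic}
For large $n$ we have $\rho_n(v)\asymp\rho_n(1)^3$. Moreover, if a curve $\gamma$ through $\xi\in\T$ has diameter $s\rho_n(\xi)$ with $0<s\le1$, then
$$s^3\rho_n(f(\xi))\preccurlyeq\diam f(\gamma)\preccurlyeq s\rho_n(f(\xi)).$$
\end{lemma}

\begin{proof}
Any curve $\gamma$ through $\xi$ with small diameter $t$ satisfies
\begin{equation}\label{diam}
\diam f(\gamma)\asymp t\,(|\xi-1|+t)^2.
\end{equation}
Indeed, near $\T$ we have $|f'(z)|\asymp|z-1|^2$ and $|f''(z)|\preccurlyeq|z-1|$. The first estimate gives the upper bound. For the lower bound, take $w\in\gamma$ with $|w-1|\ge(|\xi-1|+t)/3$, and $w'\in\gamma$ with $|w'-w|$ a small fixed multiple of $t$. By Taylor's formula, $|f(w')-f(w)|\asymp t|w-1|^2$.

Applying \eqref{diam} to $J_n(\xi)$ and using Lemma \ref{scale}(c), we get
$$\rho_n(f(\xi))\asymp\rho_n(\xi)\,(|\xi-1|+\rho_n(\xi))^2.$$
The case $\xi=1$ is the first claim. Comparison with \eqref{diam} for $t=s\rho_n(\xi)$ gives the second.
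\end{proof}

\subsection{The proof of Proposition \ref{cross}}
Throughout, $n$ is large. Each of the first three steps requires $\epsilon$ to be below a bound depending only on $\alpha$. We fix one such $\epsilon$; then $\eta\le1/10$ and $n_0$ are chosen accordingly.

\step{Step 1: A hole near each point of the band}
Put $\ell=\rho_n(1)$ and $D=\B(1+c\ell,c\ell/10)\subset\Omega$, with $c>0$ small. By \eqref{formula}, $f(D)\subset\D$, and every $w\in f(D)$ satisfies $d(w,\T)\asymp|w-v|\asymp c^3\ell^3$. Since $\rho_n(v)\asymp\ell^3$, Lemma \ref{scale}(d) gives $c^3\preccurlyeq u_n<1$ on $f(D)$ when $c$ is small. The arc $J_{n+2}(1)$ contains both intervals of level $n+2$ ending at $1$, and these have length $\asymp\ell$. So for small $c$ we also have $\B(1,4c\ell)\cap\T\subset J_{n+2}(1)$. Fix such a constant $c$, and take $\epsilon$ so small that $f(D)\subset R_n$. Then $D\subset H_n$.

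Let $z\in\Omega\cap R_n$. Let $x_k$, with $k<q_n$, be an endpoint of an interval of level $n$ containing $z/|z|$. Then $|z-x_k|\preccurlyeq\rho_n(z)\asymp\rho_n(x_k)$. The critical values of $f^k$ are among $0$, $\infty$ and $f^i(1)$, $1\le i\le k$. The latter lie outside $J_{n+2}(1)$, because $\delta_{n-1}>2\delta_{n+1}$. Hence $f^{-k}$ has a univalent branch $G$ on $\B(1,4c\ell)$ with $G(1)=x_k$.

By Lemma \ref{scale}(a),(c), there is a constant $m$ with $J_{n+m}(1)\subset\B(1,2c\ell)$. The map $G$ sends this arc onto $J_{n+m}(x_k)$. Koebe's distortion theorem and Lemma \ref{scale}(b),(c) give
$$|G'|\asymp\frac{\rho_{n+m}(x_k)}{\rho_{n+m}(1)}\asymp\frac{\rho_n(z)}{\ell}\quad\text{on }\B(1,2c\ell).$$
For $0\le i\le k$, the map $f^i\circ G$ sends the connected set $\B(1,4c\ell)\cap\Omega$ off $\T$, and near $1$ it preserves $\T$ and its orientation. So it sends this set into $\Omega$. It follows that $G(D)\subset H_n$.

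By Koebe's theorem, $G(D)$ contains a disk of radius $\asymp\rho_n(z)$ at distance $\preccurlyeq\rho_n(z)$ from $z$. Let $D'$ be the concentric disk of half the radius. Both $D'$ and $z$ are at distance $\asymp\rho_n(z)$ from $\T$. Thus, in the hyperbolic metric of $\hat\C\setminus\overline\D$, the disk $D'$ has radius $\asymp1$ and lies in a disk $V$ of constant radius about $z$. For large $n$, $V$ is a round disk in $\Omega$. A M\"obius map $g:\D\to V$ with $g(0)=z$ has the properties stated in (b).

\step{Step 2: An orbit cannot jump outward over the band}
We claim that $u_n(z)\le\epsilon$ implies $u_n(f(z))<1$. Let $\xi=z/|z|$. The segment $[\xi,z]$ has length at most $2\epsilon\rho_n(\xi)$. By Lemma \ref{cubic}, $|f(z)-f(\xi)|\le\kappa\rho_n(f(\xi))$ if $\epsilon$ is small. Now apply Lemma \ref{scale}(d).

\step{Step 3: A point which jumps inward over the band sees a hole}
Suppose that $z\in\Omega$, $u_n(z)>1$ and $u_n(f(z))\le\epsilon$. Put $\xi=f(z)/|f(z)|$, $\rho=\rho_n(\xi)$ and $B=\B(f(z),10\epsilon\rho)$. Since $|f(z)-\xi|\le2\epsilon\rho$, we have $B\subset\B(\xi,\kappa\rho)$ for small $\epsilon$. Let $U$ be the component of $f^{-1}(B)$ containing $z$.

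Suppose that $U$ contains a point $\xi'\in\T$. As $u_n(z)>1$, Lemma \ref{scale}(d) shows that $|z-\xi'|>\kappa\rho_n(\xi')$. So $U$ contains a curve through $\xi'$ of diameter $\kappa\rho_n(\xi')$. Lemmas \ref{scale}(d) and \ref{cubic} then give
$$\kappa^3\rho/2\le\kappa^3\rho_n(f(\xi'))\preccurlyeq\diam B=20\epsilon\rho,$$
which is false for small $\epsilon$.

Therefore $U\subset\Omega$. In particular $U$ contains no critical point, and $f:U\to B$ is conformal. The disk $\B((1-6\epsilon\rho)\xi,\epsilon\rho)$ lies in $B\cap\D$, and by Lemma \ref{scale}(d) it lies in $R_n$. Its preimage in $U$ is thus contained in $H_n$. So $z$ $\frac1{10}$-sees $H_n$ in $\Omega$.

\step{Step 4: Conclusion}
By Lemma \ref{scale}(a), we can choose $L$ with $\rho_{n+L}\le\epsilon\rho_n$ for all $n$. This gives (a). For (c), write $z_i=f^i(z)$. In the first case there is $i<m$ with $u_n(z_i)\le1<u_n(z_{i+1})$, and Step 2 shows that $z_i\in R_n$. In the second case there is $i<m$ with $u_n(z_{i+1})\le\epsilon<u_n(z_i)$, so either $z_i\in R_n$ or Step 3 applies to $z_i$. In all cases $z_i$ $\eta$-sees $H_n$. By \eqref{pull}, so does $z$.\qed

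\section{Two lemmas on area and length}
This section contains no dynamics. The first lemma counts holes, and the second transports them.

\begin{lemma}\label{cover}
Let $X_j$ and $H_j$ be countably many measurable subsets of a domain $W\subsetneq\C$. Assume that every point of $X_j$ $\eta$-sees $H_j$ in $W$, and that no point lies in more than $L$ of the $H_j$. Then there is $C=C(\eta)>1$ such that, for all $w\in\partial W$ and $t>0$,
$$\sum_j\area(X_j\cap\B(w,t))\le CL\,\area\Big(\B(w,Ct)\cap\bigcup_jH_j\Big)\le\pi C^3L\,t^2.$$
\end{lemma}

\begin{lemma}\label{LA}
Given $0<\eta<1$ and $M>0$, there is $\eta'>0$ with the following property. Let $\psi:\D\to\D$ be an orientation-preserving homeomorphism in $W^{1,1}_{loc}$ with $\psi(0)=0$. Assume that $\|D\psi\|^2\le\mathcal K\Jac\psi$ almost everywhere, where $\mathcal K\geq1$ and $\int_\D\mathcal K\le M$. Then
$$\B(\psi(a),\eta')\subset\psi(\B(a,\eta))\quad\text{whenever }\B(a,\eta)\subset\D.$$
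\end{lemma}

\begin{proof}[The proof of Lemma \ref{cover}]
Let $z\in X_j\cap\B(w,t)$. Take $g$ and $a$ as in the definition of seeing, and put $s=|g'(0)|$. Since $w\notin g(\D)$, the one-quarter theorem gives $s\le4t$. By the distortion theorem there is $C_1=C_1(\eta)$ such that $g(\B(a,\eta/2))$ lies in $\B(z,C_1s)$ and contains a disk of radius $s/C_1$. So $H_j$ fills at least the fraction $C_1^{-4}$ of $\B(z,C_1s)$.

By Vitali's lemma, there is a disjoint family of these disks $\B(z,C_1s)$ whose fivefold enlargements cover $X_j\cap\B(w,t)$. Hence
$$\area(X_j\cap\B(w,t))\le25C_1^4\,\area\big(H_j\cap\B(w,(1+4C_1)t)\big).$$
Now sum over $j$.
\end{proof}

\begin{proof}[The proof of Lemma \ref{LA}]
Put $b=\psi(a)$ and choose $\eta'<1/2$ with $8\pi M<\eta^2\log\frac1{2\eta'}$. For $\eta'<t<1/2$, the set $\Gamma_t=\{z\in\D:|\psi(z)-b|=t\}$ is either a Jordan curve or an open arc accumulating on $\T$. Let $S$ be the union of these sets, an open set, and let $U=\log|\psi-b|$ on $S$.

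On almost every horizontal or vertical line, $U$ is locally absolutely continuous. So the set of its values on such a line has measure at most the integral of $|\nabla U|$ along the line. The diameter of $\Gamma_t$ is at most the sum of the lengths of its two coordinate projections. Fubini's theorem and the Cauchy--Schwarz inequality now give
$$\int_{\eta'}^{1/2}\diam\Gamma_t\,\frac{dt}t\le2\int_S|\nabla U|\le2\sqrt M\,\Big(\int_S\frac{\Jac\psi}{|\psi-b|^2}\Big)^{1/2}\le\Big(8\pi M\log\frac1{2\eta'}\Big)^{1/2}.$$
The last step uses the inequality $\int_E\Jac\psi\le\area(\psi(E))$ for Borel sets $E$, valid for planar Sobolev homeomorphisms \cite[Section 3.3]{AIM}. By the choice of $\eta'$, some $\Gamma_t$ has diameter less than $\eta$.

Suppose that this $\Gamma_t$ is an arc. Then it lies in $\{|z|>1-\eta\}$, so it misses the segment $[0,a]$. On the other hand $|b|\ge1-t>t$, so $|\psi-b|$ takes the value $t$ on $[0,a]$. This is a contradiction. Hence $\overline{\B(b,t)}\subset\D$. Its preimage contains $a$ and is bounded by $\Gamma_t$, so it lies in $\B(a,\eta)$.
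\end{proof}

\section{The David conjugacy at a good level}
\subsection{The conjugacy of Petersen and Zakeri}
Put $a_0=1$. We quote the surgery of \cite[Sections 5 and 6]{PZ}.

\begin{theorem}[Petersen and Zakeri]\label{PZ}
Let $\alpha\in\mathcal E$. For a suitable extension $\hat h$, there is an orientation-preserving homeomorphism $\phi:\C\to\C$ in $W^{1,1}_{loc}$ with $\phi\circ F_\alpha=P_\alpha\circ\phi$ and $\phi(\D)=\Delta_\alpha$. Almost everywhere in $\Omega$ it satisfies $\|D\phi\|^2\le\mathcal K\Jac\phi$, where $\mathcal K=1$ on $\Omega\setminus\Omega_0$ and
$$1\le\mathcal K(z)\preccurlyeq1+(\log a_{\lambda(\zeta(z))})^2\quad\text{for }z\in\Omega_0.$$
\end{theorem}

Here is the translation from the language of \cite{PZ}. The map $\hat h$ is Yoccoz's extension; see also \cite{LOR}. Its $n$-cells tile $\{z\in\D:\lambda(z)=n+1\}$, and its dilatation on them is $\mathcal O(1+(\log a_{n+1})^2)$. It is the identity on $\{z\in\D:\lambda(z)=0\}$. The Beltrami coefficient of $\phi$ is that of $\hat h$, pulled back by the iterates of $F_\alpha$ and extended by zero.

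\subsection{Transporting the holes}
From now on put $\Omega_\alpha=\C\setminus\overline{\Delta_\alpha}=\phi(\Omega)$.

\begin{proposition}\label{transport}
Let $\alpha\in\mathcal E_1$. There is $\eta'>0$ such that, for every large good level $n$ and every $z\in\Omega\cap R_n$, the point $\phi(z)$ $\eta'$-sees $\phi(H_n)$ in $\Omega_\alpha$.
\end{proposition}

\begin{proof}
We fix the constant $A$ in \eqref{good} and regard it as depending on $\alpha$.

\step{Step 1: On average, points land at about their own depth}
We claim that, for all $\xi\in\T$ and $t>0$,
\begin{equation}\label{mean}
\int_{\Omega_0\cap\B(\xi,t)}|\lambda(\zeta(w))-\lambda(w)|\preccurlyeq t^2.
\end{equation}
For $j\ge n_0$, let $X_j$ be the set of $w\in\Omega_0$ such that
$$u_j(w)\le1<u_j(\zeta(w))\qquad\text{or}\qquad u_j(\zeta(w))\le\epsilon<u_j(w).$$
By Proposition \ref{cross}(c), every point of $X_j$ $\eta$-sees $H_j$ in $\Omega$. The integrand in \eqref{mean} is the number of $j$ for which the collar $\{u_j\le1\}$ contains exactly one of $w$ and $\zeta(w)$. For such a $j$ we have $j<n_0$, or $\zeta(w)\in R_j$, or $w\in X_j$. So the integrand is at most $n_0+L+\sum_j\mathbf 1_{X_j}(w)$, and Lemma \ref{cover} gives \eqref{mean}.

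\step{Step 2: The mean dilatation is bounded}
Take $g$ from Proposition \ref{cross}(b), and put $V=g(\D)$ and $\rho=\rho_n(z)$. Every $w\in V$ satisfies $|w-z|\preccurlyeq\rho$ and $|\log|w||\asymp\rho$. By Lemma \ref{scale}(a),(d), there is a constant $C_2$ such that, for $0\le m\le n$,
$$\rho_{n+m}(w)\le C_2\sigma^m\rho,\qquad\rho_{n-m}(w)\ge(C_2^{-1}\sigma^{-m}-C_2)\rho.$$
Taking for $m$ a large constant, we get $u_{n-m}(w)\le1<u_{n+m}(w)$. Thus $|\lambda(w)-n|\preccurlyeq1$ on $V$. Since $n$ is good, Theorem \ref{PZ} gives, for $w\in V\cap\Omega_0$,
$$\mathcal K(w)\preccurlyeq1+|\lambda(\zeta(w))-n|\preccurlyeq1+|\lambda(\zeta(w))-\lambda(w)|.$$
The set $V$ lies in a disk of radius $\preccurlyeq\rho$ centered on $\T$. Hence $\int_V\mathcal K\preccurlyeq\rho^2$ by \eqref{mean}. As $|g'|\asymp\rho$, we obtain $\int_\D\mathcal K\circ g\preccurlyeq1$.

\step{Step 3: Apply Lemma \ref{LA}}
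Let $\chi:\D\to\phi(V)\subset\Omega_\alpha$ be a Riemann map with $\chi(0)=\phi(z)$. The map $\psi=\chi^{-1}\circ\phi\circ g$ has dilatation at most $\mathcal K\circ g$. So it satisfies the hypotheses of Lemma \ref{LA}, with $M$ independent of $n$ and $z$. If $\B(a,\eta)$ is the disk which $g$ sends into $H_n$, then $\B(\psi(a),\eta')\subset\D$ and
$$\chi(\B(\psi(a),\eta'))\subset\phi(g(\B(a,\eta)))\subset\phi(H_n).\qedhere$$
\end{proof}

\section{The proof of Theorem \ref{T1}}
Let $N\ge1$. Choose good levels $n_0\le n_1<\cdots<n_N$ so large that Proposition \ref{transport} applies, and that $\phi(\D\cup\{u_{n_1}\le1\})$ lies in the $r$-neighborhood of $\Delta_\alpha$. Choose $t_0>0$ such that $\phi(\{u_{n_N}\le1\})$ contains the $t_0$-neighborhood of $\partial\Delta_\alpha$. Let $X$ be the set of points of this neighborhood which are not in $K_r(P_\alpha)$.

Let $y\in X$ and $z=\phi^{-1}(y)$. Some iterate $F_\alpha^m(z)$ lies outside $\D\cup\{u_{n_1}\le1\}$. Since $\overline\D$ is invariant under $F_\alpha$, the orbit up to time $m$ lies in $\Omega$, where $F_\alpha=f$. For each $j=1,\cdots,N$ we have
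$$u_{n_j}(z)\le1<u_{n_j}(f^m(z)).$$
By Proposition \ref{cross}(c), this orbit meets $\Omega\cap R_{n_j}$. By Proposition \ref{transport}, some iterate of $y$ $\eta'$-sees $\phi(H_{n_j})$ in $\Omega_\alpha$.

The critical value $\phi(v)$ of $P_\alpha$ is not in $\Omega_\alpha$. Also, $P_\alpha^{-1}$ maps each of $\Omega_\alpha$ and $\phi(H_{n_j})$ into itself. Lifting as in \eqref{pull}, we see that $y$ itself $\eta'$-sees $\phi(H_{n_j})$ in $\Omega_\alpha$.

No point lies in more than $L$ of the sets $\phi(H_{n_j})$. Apply Lemma \ref{cover} in $\Omega_\alpha$ with $X_1=\cdots=X_N=X$. For $w\in\partial\Delta_\alpha$ and $t<t_0$, it gives
$$N\area(\B(w,t)\setminus K_r(P_\alpha))\le\pi C^3L\,t^2.$$
Here $C=C(\eta')$ and $L$ do not depend on $N$ or $w$. Since $N$ is arbitrary, the theorem follows.\qed

\section{The proof of Theorem \ref{T2}}
Let $Y_n$ be the set of $z\in\Omega$ for which there is $m\ge0$ with $z,\cdots,f^{m-1}(z)\in\Omega$ and $u_n(f^m(z))>1$. These sets increase with $n$. By Proposition \ref{cross}(a), $H_n\subset Y_{n+L}$. For large $n$, the complement of $K_r(F_\alpha)$ is contained in $Y_n$. So we fix $\xi\in\T$ and estimate
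$$\theta(n,t)=t^{-2}\area(Y_n\cap\B(\xi,t))\le\pi.$$

Let $n$ be large, $N\ge1$ and $t\le\kappa\rho_{n+N}(\xi)$. By Lemma \ref{scale}(d) and Proposition \ref{cross}(c), every point of $Y_n\cap\B(\xi,t)$ $\eta$-sees $H_j$ for $n\le j<n+N$. Lemma \ref{cover} yields
\begin{equation}\label{rec}
\theta(n,t)\le\frac{C^3L}N\,\theta(n+N+L,Ct).
\end{equation}
As $N$ is arbitrary, $\theta(n,t)\to0$ when $t\to0$. This is the first assertion.

Now take $\xi=1$ and fix $N\ge2C^3L$. We may apply \eqref{rec} $k$ times in succession, provided that $C^kt\le\kappa\rho_{n+k(N+L)}(1)$. By Lemma \ref{scale}(b), $\rho_j(1)$ decays at most exponentially in $j$. So for fixed $n$ and small $t$ we can take $k\asymp\log(1/t)$. Then $\theta(n,t)\le2^{-k}\pi=\mathcal O(t^\delta)$ for some $\delta>0$.\qed

\section{Appendix}
Here we verify the arithmetic statements made after Theorem \ref{T1}.

\begin{proposition}
For every $C>0$ we have $\mathcal E_0(C)\subset\mathcal E_1$. The set $\mathcal E_1$ has full measure in $(0,1)$, and $\mathcal E_0(C)$ has measure zero.
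\end{proposition}

\begin{proof}
Let $\alpha\in\mathcal E_0(C)$. Choose $A_0\ge(\log M)^2$ with $(\log b_k)^2\le A_0k$ for all $k$. Then also $(\log a_k)^2\le A_0k$ for all $k$. Let $n=t_j$.
\begin{itemize}
\item If $k\le s_j$, then $(\log a_k)^2\le A_0s_j\le A_0(n-k)/C$.
\item If $s_j<k\le n$, then $(\log a_k)^2\le A_0$.
\item If $k>n$, then either $a_k\le M$, or $a_k\le b_{k-t_i}$ for some $i\ge j$. In both cases $(\log a_k)^2\le A_0(k-n)$.
\end{itemize}
So every $t_j$ satisfies \eqref{good} with $A=A_0\max(1,1/C)$, and $\alpha\in\mathcal E_1$.

For all $k\geq1$ and $T\ge1$, the set $\{\alpha:a_k\ge T\}$ has measure at most $2/T$ (see \cite[Chapter III]{Kh}). Hence, for given $A$ and $n$, the set where \eqref{good} fails has measure at most $4\sum_{m\ge1}e^{-\sqrt{Am}}$. By Fatou's lemma, the same bound holds for the set where \eqref{good} fails for all large $n$. This set contains the complement of $\mathcal E_1$, and the bound tends to $0$ as $A\to\infty$.

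Finally, by ergodicity of the Gauss map, for almost every $\alpha$ and every $M$ the indices $k$ with $a_k>M$ have a positive asymptotic density. They cannot then avoid infinitely many ranges $s_j<k\le(1+C)s_j$.
\end{proof}

\end{document}
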